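\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HW}{\mathrm{H}W}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Thorn}{\text{\normalfont\th}}
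\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\gdim}{gdim}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rec}[thm]{Recollection}

\title[At-the-characteristic invariants via Tor groups]{At-the-characteristic numerical invariants as Euler characteristics of Tor groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Annala, Satriano, and Sundbo proved that, given weak resolution of singularities in positive characteristic, Hodge numbers, de Rham Betti numbers, and isomorphism types of crystalline cohomology define homomorphisms out of the Grothendieck ring of varieties. We give a short proof in which each invariant is an Euler characteristic of Tor groups over the category of smooth projective varieties. It needs no motivic homotopy theory, weight structures, or hypercoverings. A similar formula proves the unconditional form of their theorem, which concerns resolvable motives.
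\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$, with ring of Witt vectors $W$. An invariant of smooth projective varieties factors through the Grothendieck ring $K_0(\Var_k)$ when it can be extended to all varieties in a way that respects the relations
\[
[X]=[Z]+[X\setminus Z]
\]
for closed $Z\subset X$. The invariants considered here are
\begin{align*}
\Hod(P)&=\textstyle\sum_{i,j}\dim \Hrm^j(P,\Omega^i)\,x^iy^j &&\in \Zb[x,y][1/xy],\\
\dR(P)&=\textstyle\sum_i \dim \Hrm^i_\dR(P/k)\,t^i &&\in \Zb[t,t^{-1}],\\
\HW(P)&=\textstyle\sum_i\,[\Hrm^i_\crys(P/W)]\,t^i &&\in K_0^\oplus(W)[t,t^{-1}],
\end{align*}
where $K_0^\oplus(W)$ is the Grothendieck group of finitely generated $W$-modules under direct sum.

We say that \emph{weak resolution} holds over $k$ if every integral projective $k$-variety receives a birational morphism from a smooth projective one. This can only happen when $k$ is perfect. We write $\Thorn_k$ for the Grothendieck ring of resolvable motives (Recollection~\ref{rec:motives}). Our purpose is to give a simpler proof of the main result of Annala, Satriano, and Sundbo \cite{ASS}, in both of its forms.

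\begin{introtheorem}[Sections~\ref{sect:var} and~\ref{sect:res}]\label{thm:A}
The invariants $\Hod$, $\dR$, and $\HW$ of smooth projective varieties extend to homomorphisms of abelian groups
\begin{enumerate}
\item out of $K_0(\Var_k)$, if weak resolution holds over $k$;
\item out of $\Thorn_k$, unconditionally.
\end{enumerate}
In both cases $\Hod$ and $\dR$ are ring homomorphisms.
\end{introtheorem}

Part (2) is \cite[Theorem~A]{ASS}. It is proved there using a weight structure on resolvable motives, Bondarko's computation of $K_0$ \cite{bondarko:2010}, and the $\Ab^1$-colocalization of non-$\Ab^1$-invariant motivic spectra. Part (1) is then deduced by means of the six functors on stable motivic homotopy categories.

We obtain part (1) directly from a formula. Let $\Sc$ be the category of connected smooth projective varieties and ordinary morphisms. Every variety $X$ defines an abelian presheaf $\Zb^c_X$ on $\Sc$ (Definition~\ref{def:Zc}), which is just $\Zb[\Hom(-,X)]$ when $X$ is projective.

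\begin{introtheorem}[Theorem~\ref{thm:formula}]\label{thm:B}
Assume weak resolution. Let $F$ be an additive functor from Chow correspondences to finite-dimensional vector spaces. Then
\[
[X]\mapsto\sum_{n\geq0}(-1)^n\dim\Tor_n^{\Sc}(\Zb^c_X,F)
\]
is a homomorphism $K_0(\Var_k)\to\Zb$ that sends $[P]$ to $\dim F(P)$ for $P\in\Sc$.
\end{introtheorem}

The formula involves no choices, and its value on $P\in\Sc$ is given by the Yoneda lemma. The presheaves $\Zb^c_X$ satisfy the scissor relation up to a presheaf whose sections die on birational modifications. So the only real work is to show that such a presheaf has no Tor against $F$ (Proposition~\ref{prop:vanishing}). The geometric facts that we import are classical: correspondences act on the three cohomology theories, and on the homology of Gersten complexes.

The closest earlier work is that of Gillet and Soul\'e \cite{GS}, who map $K_0(\Var_k)$ to the Grothendieck group of Chow motives. They work in characteristic zero, but only for the sake of resolution, so their method offers another route to part (1). It consists of building smooth hyperenvelopes of a compactification and its boundary, applying a descent theorem for hyperenvelopes, and proving that the result is independent of the hyperenvelopes and of the compactification. None of these steps occurs below; the place of descent is taken by a few lines of dimension shifting. We do borrow one essential idea from them: the spectral sequence induction in Step~3 of Proposition~\ref{prop:vanishing} is adapted from the proof of \cite[Theorem~1]{GS}. The constructions that reduce to blowups in smooth centres \cite{GN,bittner,kuijper} rely on weak factorization or on strong forms of resolution, which our hypothesis does not supply.

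The presheaf $\Zb^c_X$ and its localization sequence come from Friedlander and Voevodsky \cite[\S3]{FV}; see also \cite[\S3]{geisser}. Those authors sheafify it on all schemes, whereas we restrict it to $\Sc$ and do not sheafify. Our Tor groups play the role of weight homology, for which see \cite{KS}. The proof of part (2) uses the truncation that underlies Bondarko's weight complex \cite{bondarko:2009,vologodsky}, though it needs neither a weight structure nor a computation of $K_0$. Section~\ref{sect:apps} checks that the two applications in \cite{ASS} follow from our construction.

\subsection{Declaration of AI use}
This note, including its proofs, was produced by an AI system.

\section{Background from intersection theory}

Here we state everything that is imported into the proof of Theorem~\ref{thm:A}(1). A \emph{variety} is a reduced quasi-projective $k$-scheme. Every finite type $k$-scheme is stratified by varieties, and this convention does not change $K_0(\Var_k)$. A \emph{function field} is a finitely generated extension of $k$.

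\subsection{Correspondences}

\begin{rec}[Chow correspondences]
The category $\Corr$ has as objects the pairs $(P,a)$, with $P$ smooth, projective, and equidimensional, and $a\in\Zb$. Its morphisms are
\[
\Corr((P,a),(Q,b))=\CH_{\dim P+a-b}(P\times Q),
\]
composed as in \cite[\S16.1]{fulton}, and $(P,a)\otimes(Q,b)=(P\times Q,a+b)$. Let $\Cc$ be the full subcategory on the objects $P=(P,0)$ with $P\in\Sc$. Taking graphs gives a functor $\Sc\to\Cc$.
\end{rec}

\begin{defn}
A \emph{Chow functor} is a covariant additive functor from $\Cc$ to abelian groups. We also view it as a functor on $\Sc$.
\end{defn}

Chow functors form an abelian category, with exactness tested objectwise. By the Yoneda lemma, each of them is a quotient of a direct sum of functors $\Cc(T,-)=\CH_{\dim T}(T\times-)$.

\begin{rec}[Action on cohomology]\label{rec:cohomology}
The groups
\[
\Hrm^{j-a}(P,\Omega^{i-a}),\qquad \Hrm^{i-2a}_\dR(P/k),\qquad \Hrm^{i-2a}_\crys(P/W)
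\]
are contravariant additive functors of $(P,a)\in\Corr$, with values in finitely generated modules over $k$, $k$, and $W$. A correspondence $\alpha$ acts by the usual rule $c\mapsto \mathrm{pr}_{1*}(\mathrm{cl}(\alpha)\smile\mathrm{pr}_2^*c)$, and the K\"unneth isomorphisms for Hodge and de Rham cohomology are natural for this action. See \cite{CR11} for Hodge cohomology. See \cite{berthelot,gros} for the crystalline formalism over $W$ and $W/p^n$, of which de Rham cohomology is the case $n=1$. A uniform construction of the action of $\Cc$ is given in \cite{BRS}.
\end{rec}

\begin{rec}[Gersten complexes]\label{rec:gersten}
For a variety $Y$ and $d\geq0$ there is a chain complex with terms
\[
R_{d,q}(Y)=\bigoplus_{y\in Y,\ \trdeg_k k(y)=d+q}K_q(k(y)),\qquad q\geq0,
\]
and with the following properties; see \cite{gillet} and \cite[\S1.1 and the beginning of \S1.2]{GS}.
\begin{enumerate}
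\item It is covariant for proper maps $f$. The pushforward on the summand of $y$ is the norm if $k(y)/k(f(y))$ is finite, and zero otherwise.
\item Its zeroth homology is $\CH_d(Y)$.
\item For $T\in\Sc$, each functor $P\mapsto \Hrm_q(R_{d,\bullet}(T\times P))$ on $\Sc$ extends to a Chow functor, with $\alpha$ acting through $\Delta_T\times\alpha$.
\end{enumerate}
One may use Milnor $K$-groups instead of Quillen's, following \cite{rost}.
\end{rec}

\subsection{Tor groups}

\begin{rec}[Tensor products over a category]
For $P\in\Sc$, put $\Zb_P=\Zb[\Hom(-,P)]$. An abelian presheaf on $\Sc$ is \emph{free} if it is a direct sum of such presheaves, and every abelian presheaf $A$ has a free resolution $L_\bullet\to A$. For a covariant functor $G$ from $\Sc$ to abelian groups, $-\otimes_\Sc G$ is the colimit-preserving functor with $\Zb_P\otimes_\Sc G=G(P)$, and
\[
\Tor_n(A,G)=\Tor^\Sc_n(A,G):=\Hrm_n(L_\bullet\otimes_\Sc G).
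\]
As for modules over a ring, these groups commute with direct sums and have long exact sequences in each variable. Moreover, $\Tor_*(\Zb_P,G)$ is $G(P)$, placed in degree zero.
\end{rec}

\section{Tor groups and the Grothendieck ring of varieties}\label{sect:var}

Throughout the section, weak resolution is assumed to hold over $k$.

\subsection{Presheaves attached to varieties}

Here we attach a presheaf to each variety and measure how far this assignment is from being additive.

\begin{defn}\label{def:Zc}
For a variety $X$ and $P\in\Sc$, let $\Zb^c_X(P)$ be the free abelian group on the nonempty closed subschemes $\Gamma\subset P\times X$ for which $\Gamma\to P$ is an open immersion. Base change makes $\Zb^c_X$ a presheaf on $\Sc$, an empty subscheme being read as zero.
\end{defn}

If $X$ is projective, then $\Gamma\to P$ is also proper, so $\Gamma$ is the graph of a morphism. In particular $\Zb^c_P=\Zb_P$ for $P\in\Sc$.

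A \emph{model} of a function field $K$ is an object $P\in\Sc$ with a $k$-isomorphism $k(P)\cong K$. Weak resolution enters through the following observation:
\begin{equation}\label{eq:extend}
\parbox{0.82\textwidth}{every $K$-point of a projective variety $Y$ extends to a morphism $P\to Y$ from some model $P$ of $K$.}
\end{equation}
Indeed, choose an integral projective variety $V$ with function field $K$, and resolve the closure of the image of $\Spec K\to V\times Y$. Taking for $Y$ a point, and then a product of two models, we see that the models of $K$ form a cofiltered system. Hence the \emph{stalk}
\[
A(K):=\varinjlim_{P\text{ a model of }K}A(P)
\]
is an exact functor of the presheaf $A$, and it commutes with direct sums. We call $A$ \emph{negligible} if all of its stalks vanish.

\begin{lem}\label{lem:localization}
Let $X$ be a variety.
\begin{enumerate}
\item Passing to generic fibres gives an isomorphism $\Zb^c_X(K)\cong\Zb[X(K)]$.
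\item If $Z\subset X$ is a closed subvariety with complement $U$, there is an exact sequence
\[
0\to\Zb^c_Z\to\Zb^c_X\to\Zb^c_U\to A\to0
\]
in which $A$ is negligible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $\Gamma$ is integral and closed, so it is determined by its generic fibre. This gives injectivity. For surjectivity, let $\overline X$ be a projective closure of $X$. By \eqref{eq:extend}, a $K$-point of $X$ extends to a morphism $P\to\overline X$ from a model. Take for $\Gamma$ the intersection of its graph with $P\times X$.

(2) The first map is the inclusion, and the second is $\Gamma\mapsto\Gamma\cap(P\times U)$. This intersection is empty exactly when $\Gamma\subset P\times Z$, and otherwise it determines $\Gamma$. So the sequence is exact, with $A$ defined as the cokernel. On stalks the second map is the projection $\Zb[X(K)]\to\Zb[U(K)]$, which is onto.
\end{proof}

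\subsection{Vanishing for negligible presheaves}

The next result shows that Chow functors do not see the error term $A$.

\begin{prop}\label{prop:vanishing}
If $A$ is negligible and $F$ is a Chow functor, then $\Tor_n(A,F)=0$ for all $n$.
\end{prop}

\begin{proof}
Fix a free resolution $L_\bullet\to A$ and write $\tau_n=\Tor_n(A,-)$, so that $\tau_n=0$ for $n<0$. We will twice use that a short exact sequence $0\to G'\to G_0\to G\to0$ yields an exact sequence
\begin{equation}\label{eq:shift}
\tau_n(G_0)\to\tau_n(G)\to\tau_{n-1}(G').
\end{equation}

\emph{Step 1: sums over points.} Let $\Ec$ be the category of spectra of function fields and $k$-morphisms. A covariant functor $N$ from $\Ec$ to abelian groups defines a covariant functor on $\Sc$,
\[
N^\oplus(P)=\bigoplus_{x\in P}N(\Spec k(x)),
\]
where $x$ runs over all points of the scheme $P$. The operation $N\mapsto N^\oplus$ is exact and preserves direct sums. We claim that $\tau_n(N^\oplus)=0$ for all $n$ and $N$.

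If $N=\Zb[\Hom(\Spec K,-)]$, then $N^\oplus(P)=\Zb[P(K)]$. By Lemma~\ref{lem:localization}(1) this is the stalk $\Zb_P(K)$, naturally in $P$. Thus $L_\bullet\otimes_\Sc N^\oplus=L_\bullet(K)$, which is a resolution of $A(K)=0$. A general $N$ fits into an exact sequence $0\to N'\to N_0\to N\to0$ with $N_0$ a direct sum of such functors. The claim follows from \eqref{eq:shift} by induction on $n$, for all $N$ at once.

\emph{Step 2: Gersten complexes.} Fix $T\in\Sc$ of dimension $d$, and put $R_q(P)=R_{d,q}(T\times P)$. Grouping the points of $T\times P$ by their image in $P$ shows that $R_q=N_q^\oplus$, where
\[
N_q(\Spec K)=\bigoplus_{y\in T_K,\ \trdeg_kk(y)=d+q}K_q(k(y)).
\]
Here $N_q$ is made a functor by the rule of Recollection~\ref{rec:gersten}(1): norms along finite extensions of residue fields, and zero along the others. By Step~1, each complex $L_\bullet\otimes_\Sc R_q$ is exact. Hence so is the total complex of the first quadrant double complex $L_\bullet\otimes_\Sc R_\bullet$. Taking homology in the other direction first gives a spectral sequence
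\begin{equation}\label{eq:ss}
E^2_{m,q}=\tau_m(\Hc_q)\Longrightarrow0,\qquad \Hc_q:=\Hrm_q(R_\bullet).
\end{equation}
By Recollection~\ref{rec:gersten}, every $\Hc_q$ is a Chow functor, and $\Hc_0=\Cc(T,-)$.

\emph{Step 3: induction.} Suppose that $\tau_m$ vanishes on all Chow functors for $m<n$. In \eqref{eq:ss}, no differential enters $E^r_{n,0}$ for $r\geq2$, and the one that leaves it lands in $E^r_{n-r,r-1}=0$. Therefore
\[
\tau_n(\Cc(T,-))=E^2_{n,0}=E^\infty_{n,0}=0
\]
for every $T$. Any Chow functor $F$ fits into an exact sequence of Chow functors $0\to F'\to F_0\to F\to0$ with $F_0$ a direct sum of functors $\Cc(T,-)$. Now \eqref{eq:shift} gives $\tau_n(F)=0$.
\end{proof}

\subsection{Numerical invariants}

It remains to take Euler characteristics. For a finite-dimensional $k$-vector space $V=\bigoplus_{i\in I}V_i$ graded by a set $I$, we write $\gdim V=\sum_i\dim(V_i)\,[i]\in\Zb[I]$.

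\begin{thm}\label{thm:formula}
Let $F$ be a Chow functor with values in finite-dimensional $I$-graded $k$-vector spaces, and let $X$ be a variety.
\begin{enumerate}
\item The space $\bigoplus_n\Tor_n(\Zb^c_X,F)$ is finite-dimensional, and $[X]$ is an integral combination of classes $[P]$ with $P\in\Sc$ and $\dim P\leq\dim X$.
\item The formula
\[
\chi_F([X])=\sum_n(-1)^n\gdim\Tor_n(\Zb^c_X,F)
\]
defines the unique homomorphism $\chi_F\colon K_0(\Var_k)\to\Zb[I]$ such that $\chi_F([P])=\gdim F(P)$ for all $P\in\Sc$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $h_n(X)=\Tor_n(\Zb^c_X,F)$. For $Z\subset X$ closed with complement $U$, Lemma~\ref{lem:localization}(2) and Proposition~\ref{prop:vanishing} show that $\Zb^c_X/\Zb^c_Z\to\Zb^c_U$ induces isomorphisms on $\Tor_*(-,F)$. We obtain a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to h_n(Z)\to h_n(X)\to h_n(U)\to h_{n-1}(Z)\to\cdots.
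\end{equation}

We prove (1) by induction on $e=\dim X$, starting from the empty variety. It is clear for $X\in\Sc$. In general, removing from $X$ a closed subset of dimension less than $e$ leaves a finite disjoint union of dense open subsets $U_j\subset P_j$, where $P_j\in\Sc$ has dimension $e$. The complements $P_j\setminus U_j$ also have dimension less than $e$. So \eqref{eq:les} and the scissor relations give (1) for the $U_j$, then for their union, and then for $X$.

By (1) the sum in (2) is finite, and by \eqref{eq:les} it respects the scissor relations. Its value on $P\in\Sc$ is $\gdim F(P)$ because $\Zb^c_P=\Zb_P$. Uniqueness follows from (1).
\end{proof}

All three invariants are graded dimensions, including the crystalline one.

\begin{ex}\label{ex:functors}
For a finitely generated $W$-module $M$, consider the $k$-vector spaces that define its Ulm invariants and its rank:
\[
u_r(M)=\frac{M[p]\cap p^{r-1}M}{M[p]\cap p^rM}\quad(1\leq r<\infty),\qquad u_\infty(M)=(M/M_{\mathrm{tors}})/p.
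\]
They are additive functors of $M$. Put $W_r=W/p^r$ and $W_\infty=W$. Then $u_r(W_s)$ is $k$ if $r=s$ and zero otherwise. The classes $[W_r]$ form a basis of $K_0^\oplus(W)$, and it follows that $[M]=\sum_r\dim u_r(M)\,[W_r]$.

Taking $k$-linear duals in Recollection~\ref{rec:cohomology}, we get covariant additive functors from $\Corr$ to finite-dimensional graded vector spaces:
\begin{align*}
F_\Hod(P,a)&=\textstyle\bigoplus_{i,j}\Hrm^{j-a}(P,\Omega^{i-a})^\vee,\\
F_\dR(P,a)&=\textstyle\bigoplus_i\Hrm^{i-2a}_\dR(P/k)^\vee,\\
F_\crys(P,a)&=\textstyle\bigoplus_{i,r}u_r\bigl(\Hrm^{i-2a}_\crys(P/W)\bigr)^\vee.
\end{align*}
Label the summands by $x^iy^j$, by $t^i$, and by $[W_r]t^i$, respectively. Then the groups $\Zb[I]$ are the three targets in the introduction, and for $a=0$ the graded dimensions are $\Hod(P)$, $\dR(P)$, and $\HW(P)$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
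Apply Theorem~\ref{thm:formula} to the functors of Example~\ref{ex:functors}. The first two homomorphisms are unital, and by the K\"unneth formula they are multiplicative on classes of smooth projective varieties. These classes generate $K_0(\Var_k)$ as a group.
\end{proof}

\section{The Grothendieck ring of resolvable motives}\label{sect:res}

Here we prove Theorem~\ref{thm:A}(2), with no resolution hypothesis. Motivic categories appear in its statement, so we need two standard facts about them.

\begin{rec}[Resolvable motives]\label{rec:motives}
The category $\DM^\res_\kgl(k)$ of \cite[\S3]{ASS} is the thick subcategory of $\kgl$-modules in $\SH(k)$ generated by the Tate twists of motives of smooth projective varieties. By definition, $\Thorn_k$ is its $K_0$. Let $\DM(k)$ be Voevodsky's stable $\infty$-category of integral motives. Let $\Pc\subset\DM(k)$ be the full subcategory on the objects $\Mbf(P)(a)[2a]$ for $(P,a)\in\Corr$, and let $\Tc$ be the thick subcategory that it generates.
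\begin{enumerate}
\item Extension of scalars along $\kgl\to\Hrm\Zb$, followed by the comparison functor from $\Hrm\Zb$-modules to $\DM(k)$ \cite{RO}, is exact and symmetric monoidal. It preserves motives of smooth varieties and Tate twists. Hence it induces a ring homomorphism $\Thorn_k\to K_0(\Tc)$.
\item The mapping spectra between objects of $\Pc$ are connective, and $\pi_0\Pc\simeq\Corr$ as tensor categories. This is Voevodsky's embedding of Chow motives \cite{voevodsky:2000}. For an arbitrary perfect field see \cite[\S6.7]{BV}, together with the cancellation theorem \cite{voevodsky:2010}.
\end{enumerate}
\end{rec}

We use a tensor product as before, with $\Pc$ in place of $\Sc$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
It suffices to define the homomorphisms on $K_0(\Tc)$. Let $F$ be one of the functors of Example~\ref{ex:functors}, and regard $\Pc$ as enriched in spectra. Its mapping spectra are connective, so truncation is an enriched functor $\Pc\to\pi_0\Pc\simeq\Corr$. Through it, $F$ is a left $\Pc$-module with values in the derived category of graded $k$-vector spaces. For $M\in\Tc$, form the derived tensor product
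\[
\widetilde F(M)=\hom(-,M)|_\Pc\otimes_\Pc F.
\]
The functor $\widetilde F$ is exact, and $\widetilde F(M)\simeq F(M)$ for $M\in\Pc$ by the Yoneda lemma. The objects $M$ for which $\widetilde F(M)$ has finite-dimensional total homology form a thick subcategory containing $\Pc$, which must be all of $\Tc$. Thus
\[
[M]\mapsto\sum_n(-1)^n\gdim\Hrm_n(\widetilde F(M))
\]
is a homomorphism on $K_0(\Tc)$ with the required values on smooth projective varieties.

Suppose that $F$ is $F_\Hod$ or $F_\dR$. There are maps of right and left $\Pc\otimes\Pc$-modules
\begin{align*}
\hom(P,M)\otimes\hom(Q,N)&\to\hom(P\otimes Q,M\otimes N),\\
F(P)\otimes_kF(Q)&\to F(P\otimes Q),
\end{align*}
in the variables $P,Q\in\Pc$. The first is the tensor product of morphisms. The second is the K\"unneth isomorphism, pulled back from $\Corr$. Tensoring them over $\Pc\otimes\Pc$, and mapping along $\otimes\colon\Pc\otimes\Pc\to\Pc$, gives a natural map
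\[
\widetilde F(M)\otimes_k\widetilde F(N)\to\widetilde F(M\otimes N).
\]
For $M,N\in\Pc$ it is the K\"unneth isomorphism. Both sides are exact in each variable, so it is an equivalence for all $M,N\in\Tc$. Hence $\Hod$ and $\dR$ are ring homomorphisms.
\end{proof}

\section{Consequences for \texorpdfstring{$\widehat K$}{K-hat}-equivalence and universal homeomorphisms}\label{sect:apps}

Here we recover the applications of \cite{ASS}. The deductions are theirs. Each rests on a separate geometric input, which we quote and do not reprove.

\begin{cor}
Assume weak resolution. Let $Y$ and $Y'$ be smooth projective varieties with the same class in the completion of $K_0(\Var_k)[\Lb^{-1}]$ along the dimension filtration, where $\Lb=[\Ab^1]$. Then $\Hod$, $\dR$, and $\HW$ agree on $Y$ and $Y'$.
\end{cor}

\begin{proof}
Let $\mu$ be one of the three homomorphisms, and let $v$ be $xy$ or $t^2$ accordingly. Then $\mu(\Lb c)=v\mu(c)$ for all $c$, since for $c=[P]$ this is the projective bundle formula for $P\times\Pb^1$. So $\mu$ extends to $K_0(\Var_k)[\Lb^{-1}]$. By Theorem~\ref{thm:formula}(1), $\mu([X]\Lb^{-m})$ has total degree at most $2(\dim X-m)$. For every $n$, the hypothesis writes $[Y]-[Y']$ as a combination of such classes with $m-\dim X\geq n$. The Laurent polynomial $\mu([Y]-[Y'])$ therefore has degree at most $-2n$ for every $n$, and is zero.
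\end{proof}

By the theorem of de Fernex and Mere recalled in \cite[\S4]{ASS}, $\widehat K$-equivalent smooth projective varieties satisfy the hypothesis on $Y$ and $Y'$. This includes birational Calabi--Yau varieties.

\begin{cor}
Assume weak resolution. Then some universally homeomorphic smooth projective surfaces have distinct classes in $K_0(\Var_k)$.
\end{cor}

\begin{proof}
The relative Frobenius $E\to E'$ of a complete non-isotrivial family of smooth curves, defined over a finite extension of $k$, is a universal homeomorphism of smooth projective surfaces with $\chi(\Oc_E)\neq\chi(\Oc_{E'})$ \cite[\S5]{ASS}. So $\Hod$ separates $[E]$ from $[E']$.
\end{proof}

\begin{thebibliography}{BRS22}

\bibitem[ASS26]{ASS}
T.~Annala, M.~Satriano, and E.~Sundbo, \emph{Grothendieck ring of varieties and at-the-characteristic numerical invariants}, arXiv:2610.02690 (2026).

\bibitem[BV08]{BV}
A.~Beilinson and V.~Vologodsky, \emph{A DG guide to Voevodsky's motives}, Geom. Funct. Anal. \textbf{17} (2008), 1709--1787.

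\bibitem[Ber74]{berthelot}
P.~Berthelot, \emph{Cohomologie cristalline des sch\'emas de caract\'eristique $p>0$}, Lecture Notes in Math. \textbf{407}, Springer, 1974.

\bibitem[BRS22]{BRS}
F.~Binda, K.~R\"ulling, and S.~Saito, \emph{On the cohomology of reciprocity sheaves}, Forum Math. Sigma \textbf{10} (2022); arXiv:2010.03301.

\bibitem[Bit04]{bittner}
F.~Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. \textbf{140} (2004), 1011--1032.

\bibitem[Bon09]{bondarko:2009}
M.~V. Bondarko, \emph{Differential graded motives: weight complex, weight filtrations and spectral sequences for realizations; Voevodsky versus Hanamura}, J. Inst. Math. Jussieu \textbf{8} (2009), 39--97.

\bibitem[Bon10]{bondarko:2010}
M.~V. Bondarko, \emph{Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory \textbf{6} (2010), 387--504.

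\bibitem[CR11]{CR11}
A.~Chatzistamatiou and K.~R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory \textbf{5} (2011), 693--775.

\bibitem[FV00]{FV}
E.~M. Friedlander and V.~Voevodsky, \emph{Bivariant cycle cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, Princeton Univ. Press, 2000, 138--187.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gei06]{geisser}
T.~Geisser, \emph{Arithmetic cohomology over finite fields and special values of $\zeta$-functions}, Duke Math. J. \textbf{133} (2006), 27--57.

\bibitem[Gil81]{gillet}
H.~Gillet, \emph{Riemann--Roch theorems for higher algebraic $K$-theory}, Adv. Math. \textbf{40} (1981), 203--289.

\bibitem[GS96]{GS}
H.~Gillet and C.~Soul\'e, \emph{Descent, motives and $K$-theory}, J. Reine Angew. Math. \textbf{478} (1996), 127--176.

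\bibitem[Gro85]{gros}
M.~Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France (N.S.) \textbf{21} (1985).

\bibitem[GN02]{GN}
F.~Guill\'en and V.~Navarro Aznar, \emph{Un crit\`ere d'extension des foncteurs d\'efinis sur les sch\'emas lisses}, Publ. Math. IH\'ES \textbf{95} (2002), 1--91.

\bibitem[KS14]{KS}
S.~Kelly and S.~Saito, \emph{Weight homology of motives}, arXiv:1411.5831.

\bibitem[Kui22]{kuijper}
J.~Kuijper, \emph{A descent principle for compactly supported extensions of functors}, arXiv:2204.08968.

\bibitem[R\O08]{RO}
O.~R\"ondigs and P.~A. {\O}stv{\ae}r, \emph{Modules over motivic cohomology}, Adv. Math. \textbf{219} (2008), 689--727.

\bibitem[Ros96]{rost}
M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem[Voe00]{voevodsky:2000}
V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. \textbf{143}, Princeton Univ. Press, 2000, 188--238.

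\bibitem[Voe10]{voevodsky:2010}
V.~Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Vol. Suslin (2010), 671--685.

\bibitem[Vol11]{vologodsky}
V.~Vologodsky, \emph{Some applications of weight structures of Bondarko}, arXiv:1102.0579.

\end{thebibliography}

\end{document}
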